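\documentclass[a4paper,11pt,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hopf}{\pi_{\mathrm{Hopf}}}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The classification of Killing submersions]{A short proof of the classification of Killing submersions and their isometries}
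\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Killing submersions are the Riemannian submersions of a $3$-manifold onto a surface along the flow lines of a unit Killing field. Manzano classified those with simply-connected base, together with their fiber-preserving isometries. We derive his classification from one lifting property: a Killing submersion with simply-connected total space maps onto every other one with the same base and bundle curvature. This property follows from Poincar\'e's lemma and monodromy, and it is applied to two models, each given by a global formula. The proof needs no theory of fiber bundles, no holonomy computation and no gluing of total spaces.
\end{abstract}

\maketitle

\section{Introduction}

The homogeneous spaces $\E(\kappa,\tau)$ (see~\cite{Daniel}) and the Riemannian products $M\times\R$ all carry a unit Killing field whose orbit space is a surface. This common feature has made Killing submersions a natural setting for surface theory~\cite{EO,RST}. Manzano~\cite{Man} showed that, over a simply-connected surface, they are parametrized by one arbitrary function and the length of the fibers. The aim of this note is to give a short proof of that result.

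\begin{definition}
Let $\E$ be an oriented Riemannian $3$-manifold and $(M,g)$ an orientable Riemannian surface, both connected and not necessarily complete. A Riemannian submersion $\pi$ of $\E$ onto $M$ is a \emph{Killing submersion} if its fibers are the integral curves of a complete unit Killing field $\xi$. The isometries $\phi_t$ in the flow of $\xi$ are the \emph{vertical translations}.
\end{definition}

The \emph{bundle curvature} of $\pi$ is the function $\tau\in\mathcal C^\infty(M)$ such that
\begin{equation}\label{eqn:tau}
\overline\nabla_X\xi=\tau\,X\times\xi,\qquad X\in\X(\E),
\end{equation}
where $\times$ is the cross product (its existence is part of Lemma~\ref{lemma:form}). It does not depend on the sign of $\xi$, and it changes sign with the orientation of $\E$. Two Killing submersions $\pi_i:\E_i\to M_i$, $i\in\{1,2\}$, are \emph{isomorphic} when $\pi_2\circ f=h\circ\pi_1$ for some isometries $f:\E_1\to\E_2$ and $h:M_1\to M_2$.

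The classification is the following statement, which gathers Theorems~4.2 and~4.10 and Propositions~4.5 and~4.9 of~\cite{Man}. When $M$ is compact, we write $T=\int_M\tau$.

\begin{theorem}[Classification]\label{thm:main}
Let $(M,g)$ be a simply-connected Riemannian surface and $\tau\in\mathcal C^\infty(M)$. There is a Killing submersion $\pi_0:\E_0\to M$ with bundle curvature $\tau$ and $\E_0$ simply-connected, and it is unique up to isomorphism.
\begin{itemize}
\item[a)] If $M$ is a disk, or a sphere with $T=0$, then $\pi_0$ is the projection $M\times\R\to M$, for a metric in which $\partial_t$ is a unit Killing field. Its fibers have infinite length.
\item[b)] If $M=(\s^2,g)$ and $T\neq0$, then $\pi_0$ is the Hopf fibration
\[\Hopf:\s^3\subset\C^2\to\s^2,\qquad\Hopf(z,w)=(2z\bar w,|z|^2-|w|^2),\]
for a metric in which $\frac{\pi}{T}(iz,iw)$ is a unit Killing field. Its fibers have length $2|T|$.
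\end{itemize}
Every Killing submersion over $M$ with bundle curvature $\tau$ is isomorphic to $\pi_0$ or to its quotient by a vertical translation, and is determined by the common length $\ell$ of its fibers. The lengths that occur are all $\ell\in(0,\infty]$ in case~(a), and $\ell=2|T|/n$ for the integers $n\geq1$ in case~(b), where the total space is the lens space $L(n,1)$.
\end{theorem}

We also obtain the sharper form of uniqueness in~\cite[Theorem~2.8]{Man}, which describes all the isomorphisms.

\begin{theorem}[Isomorphisms]\label{thm:iso}
Let $\pi_i:\E_i\to M_i$, $i\in\{1,2\}$, be Killing submersions over simply-connected surfaces, with bundle curvatures $\tau_i$ and fibers of equal length. Fix an isometry $h:M_1\to M_2$ and points $p_i\in\E_i$ with $h(\pi_1(p_1))=\pi_2(p_2)$. An orientation-preserving (resp.\ orientation-reversing) isometry $f:\E_1\to\E_2$ such that
\[\pi_2\circ f=h\circ\pi_1,\qquad f(p_1)=p_2,\]
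exists if and only if $\tau_2\circ h=\tau_1$ (resp.\ $\tau_2\circ h=-\tau_1$), and then it is unique.
\end{theorem}

Two routes to these results are known. The one in~\cite{Man} takes from bundle theory the equality of the lengths of the fibers and the existence of sections over noncompact bases, and then compares metrics in conformal coordinates. Over the sphere, it computes the holonomy of closed curves, bisects $T$ by a great circle and glues two solid tori. Lerma and Manzano~\cite[Theorems~2.6 and~2.9]{LM} allowed Killing fields of variable length and streamlined the case of the disk, while keeping the same strategy for the sphere.

The other route is the classical theory of circle bundles with connection, due to Kobayashi~\cite{Kob}, Weil and Kostant (see~\cite{Kos}, and~\cite{Cra} for a construction by path spaces). One first shows that $\pi$ is a principal bundle with group $\R$ or $\R/\ell\Z$. For each group, one proves that the curvature must satisfy an integrality condition, that this condition is sufficient, and that the curvature determines the bundle with its connection. It then remains to recognize the total spaces from their Euler numbers and to relate the different values of $\ell$.

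Both routes use the simple connectivity of the \emph{base}, and so they can only compare submersions whose fibers are already known to have the same length. We use the simple connectivity of the \emph{total space} instead. Theorem~\ref{thm:lift} maps a simply-connected example onto any other Killing submersion with the same base and bundle curvature, with no information on the topology or the fibers of the target. Uniqueness, the description by quotients, the condition $\ell=2|T|/n$ and the topology of the total space are all read off from this one map. Thus it suffices to write down one example for each $\tau$.

The ingredients are classical, and only this way of combining them is claimed here. The dual form of $\xi$ and its differential are used in~\cite[Section~2]{LM}. Prescribing the curvature of a connection by adding a $1$-form from the base goes back at least to~\cite{Kob}. Continuing local solutions through their graphs is \'E.~Cartan's technique (see~\cite[Chapter~3]{Sharpe}), and Theorem~\ref{thm:lift} is a relative of the standard argument that the difference of two connections with equal curvature is flat.

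Besides the calculus of differential forms, the proofs of Theorems~\ref{thm:main} and~\ref{thm:iso} use three textbook facts:
\begin{itemize}
\item Two local isometries defined on a connected manifold coincide if they have the same value and differential at one point~\cite[Proposition~5.22]{Lee}.
\item A covering of a simply-connected manifold has a continuous section through each of its points~\cite[Proposition~1.33]{Hat}.
\item A simply-connected surface is diffeomorphic to $\R^2$ or $\s^2$.
\end{itemize}
Section~\ref{sec:uniqueness} proves the lifting property, Section~\ref{sec:existence} gives the models, and Section~\ref{sec:classification} deduces both theorems. In Section~\ref{sec:homogeneous} we recover the characterization of the $\E(\kappa,\tau)$-spaces given in~\cite{Man}.

\section{Uniqueness results}\label{sec:uniqueness}

\subsection{The bundle curvature}
Fix an auxiliary orientation of $M$, with area form $\omega$. Given a Killing submersion $\pi:\E\to M$, let $\theta=\langle\xi,\cdot\rangle$, and choose the sign of $\xi$ so that $\theta\wedge\pi^*\omega$ is the volume form of $\E$. Since $\pi$ is a Riemannian submersion, the metric of $\E$ is
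\begin{equation}\label{eqn:metric}
\df s^2=\pi^*g+\theta^2.
\end{equation}

\begin{lemma}\label{lemma:form}~
\begin{itemize}
\item[a)] In a Killing submersion, there is a unique $\tau\in\mathcal C^\infty(M)$ such that
\begin{equation}\label{eqn:dtheta}
\df\theta=-2\,\pi^*(\tau\omega),
\end{equation}
and this equation is equivalent to~\eqref{eqn:tau}.
\item[b)] Let $\pi$ be a submersion of a $3$-manifold onto $M$ whose fibers are the integral curves of a complete vector field $\xi$. If a $1$-form $\theta$ satisfies $\theta(\xi)=1$ and~\eqref{eqn:dtheta}, then the metric~\eqref{eqn:metric} and the orientation $\theta\wedge\pi^*\omega$ make $\pi$ a Killing submersion with bundle curvature $\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases $\theta(\xi)=1$, so $\mathcal L_\xi\theta=\iota_\xi\df\theta$. As $\mathcal L_\xi\pi^*g=0$, the field $\xi$ is Killing for~\eqref{eqn:metric} if and only if $\iota_\xi\df\theta=0$.

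In (a), it follows that $\df\theta=-2\tau\,\pi^*\omega$ for a unique function $\tau$ on $\E$. Both $2$-forms are invariant under the $\phi_t$, so $\tau$ descends to $M$. The equivalence with~\eqref{eqn:tau} comes from the identities $\df\theta(X,Y)=2\langle\overline\nabla_X\xi,Y\rangle$ and $\langle X\times\xi,Y\rangle=-\pi^*\omega(X,Y)$. In (b), equation~\eqref{eqn:dtheta} gives $\iota_\xi\df\theta=0$, so $\xi$ is a unit Killing field with dual form $\theta$, and (a) applies.
\end{proof}

\subsection{The lifting property}
Let $\pi_0:\E_0\to M$ and $\pi:\E\to M$ be Killing submersions over the same surface. Objects attached to $\pi_0$ will carry the index $0$.

\begin{definition}
A \emph{morphism} on an open set $U\subset\E_0$ is a smooth map $f:U\to\E$ such that $\pi\circ f=\pi_0$ and $f^*\theta=\theta_0$.
\end{definition}

By~\eqref{eqn:metric}, morphisms are local isometries, and they preserve orientation. A vector $v\in T_p\E$ is determined by $\df\pi(v)$ and $\theta(v)$. Hence a morphism satisfies $\df f(\xi_0)=\xi$, and its differential at $x$ is determined by the point $f(x)$. This gives the following lemma.

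\begin{lemma}\label{lemma:rigid}
Two morphisms on a connected open set that agree at one point are equal.\qed
\end{lemma}

Vertical translations are morphisms from $\E$ to itself, so one that fixes a point is the identity. In other words, all points of $\E$ have the same stabilizer
\[\Lambda=\{t\in\R:\phi_t=\id\},\]
which we call the \emph{period group} of $\pi$. It is a closed proper subgroup of $\R$. Therefore either $\Lambda=\ell\Z$ and every fiber has length $\ell>0$, or $\Lambda=\{0\}$ and every fiber has length $\ell=\infty$.

\begin{theorem}[Lifting]\label{thm:lift}
Suppose that $\pi_0$ and $\pi$ have the same bundle curvature and that $\E_0$ is simply-connected. Given $p_0\in\E_0$ and $p\in\E$ with $\pi_0(p_0)=\pi(p)$, there is a unique morphism $f:\E_0\to\E$ with $f(p_0)=p$. Moreover, $f$ is onto, $\Lambda_0\subset\Lambda$, and
\begin{equation}\label{eqn:levels}
f(x)=f(y)\quad\Longleftrightarrow\quad y=\phi^0_t(x)\ \text{ for some }t\in\Lambda.
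\end{equation}
\end{theorem}

\begin{proof}
Every point of $\E_0$ lies in a coordinate ball $B$ such that $\pi$ has a section $s$ over $\pi_0(B)$. The map $F=s\circ\pi_0:B\to\E$ satisfies $\pi\circ F=\pi_0$, so $\theta_0-F^*\theta$ is closed by~\eqref{eqn:dtheta}. By Poincar\'e's lemma, it equals $\df u$ for some $u\in\mathcal C^\infty(B)$. Then $f_B(x)=\phi_{u(x)}(F(x))$ is a morphism on $B$, since $f_B^*\theta=F^*\theta+\df u=\theta_0$.

Let $P=\{(x,q)\in\E_0\times\E:\pi_0(x)=\pi(q)\}$. The part of $P$ over $B$ is the union of the graphs of the morphisms $\phi_c\circ f_B$, $c\in\R$, and any two of these graphs are equal or disjoint by Lemma~\ref{lemma:rigid}. The same lemma shows that the graphs of all morphisms on open sets are a basis of a topology on $P$, in which each graph projects homeomorphically onto its domain. Thus $P\to\E_0$ is a covering map, and it has a continuous section $x\mapsto(x,f(x))$ through $(p_0,p)$. By continuity of the section, $f$ coincides with a morphism near each point, so it is a morphism. It is unique by Lemma~\ref{lemma:rigid}.

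Finally, $\df f(\xi_0)=\xi$ gives $f\circ\phi^0_t=\phi_t\circ f$. Hence $f$ maps each fiber of $\pi_0$ onto the corresponding fiber of $\pi$, and $\Lambda_0\subset\Lambda$. Two points with the same image lie in one fiber of $\pi_0$, and $f(\phi^0_t(x))=\phi_t(f(x))$ equals $f(x)$ exactly when $t\in\Lambda$. This is~\eqref{eqn:levels}.
\end{proof}

If $\E$ is simply-connected too, we can exchange the roles of $\pi_0$ and $\pi$. Then $\Lambda=\Lambda_0$, so $f$ is bijective, and we get the following result.

\begin{corollary}[Uniqueness]\label{coro:unique}
Two Killing submersions over $M$ with the same bundle curvature and simply-connected total spaces are isomorphic.\qed
\end{corollary}

\section{Existence results}\label{sec:existence}

By Lemma~\ref{lemma:form}, we only have to find a solution $\theta$ of~\eqref{eqn:dtheta} with $\theta(\xi)=1$ on a simply-connected total space. We will need a well-known fact, whose proof we recall.

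\begin{lemma}\label{lemma:exact}
Every $2$-form on $\R^2$ is exact, and so is every $2$-form on $\s^2$ with zero integral.
\end{lemma}

\begin{proof}
The first claim is Poincar\'e's lemma. It allows us to write a $2$-form on $\s^2$ as $\df\beta_+$ off the south pole and as $\df\beta_-$ off the north pole. If the form has zero integral, Stokes' theorem shows that the closed form $\beta_+-\beta_-$ has zero integral along the equator, so it equals $\df u$ off the two poles. Take a smooth function $\chi$ equal to $0$ near the north pole and to $1$ near the south pole. Then $\beta_+-\df(\chi u)$ and $\beta_-+\df((1-\chi)u)$ agree off the poles and define a global primitive.
\end{proof}

\subsection{The product model}
Suppose that $M$ is a disk, or a sphere with $T=0$. Choose a $1$-form $\beta$ on $M$ with $\df\beta=-2\tau\omega$, let $\pi_0:M\times\R\to M$ be the projection, and set
\begin{equation}\label{eqn:product}
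\xi_0=\partial_t,\qquad\theta_0=\df t+\pi_0^*\beta.
\end{equation}
Lemma~\ref{lemma:form} yields a Killing submersion with bundle curvature $\tau$, simply-connected total space and period group $\Lambda_0=\{0\}$.

\begin{remark}
If $M\subset\R^2$ is star-shaped about the origin and $g=\lambda^2(\df x^2+\df y^2)$, the usual radial primitive is
\[\beta=\Bigl(2\int_0^1s\,(\tau\lambda^2)(sx,sy)\,\df s\Bigr)(y\,\df x-x\,\df y).\]
This choice gives the explicit metrics of~\cite[Theorem~4.2]{Man}.
\end{remark}

\subsection{The Hopf model}
Suppose now that $M=(\s^2,g)$ and $T\neq0$. The fibers of $\Hopf$ are the integral curves of $V=(iz,iw)$, whose flow has period $2\pi$. The form $\alpha=\im(\bar z\,\df z+\bar w\,\df w)$ on $\s^3$ is invariant under this flow and satisfies $\alpha(V)=1$. As in the proof of Lemma~\ref{lemma:form}, it follows that $\df\alpha=\Hopf^*\sigma$ for a $2$-form $\sigma$ on $\s^2$.

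Consider $j(z)=(z,\sqrt{1-|z|^2})$ on the open unit disk, with $z=x+iy$. The map $\Hopf\circ j$ is a diffeomorphism onto $\s^2$ minus a point, and it pulls $\sigma$ back to $j^*\df\alpha=2\,\df x\wedge\df y$. Hence $\int_M\sigma=\pm2\pi$, and we choose the auxiliary orientation of $M$ so that $\int_M\sigma=-2\pi$.

The form $-2\tau\omega-\frac{T}{\pi}\sigma$ then has zero integral, so it equals $\df\beta$ for some $1$-form $\beta$ on $M$. Set
\begin{equation}\label{eqn:hopf}
\xi_0=\frac{\pi}{T}\,V,\qquad\theta_0=\frac{T}{\pi}\,\alpha+\Hopf^*\beta.
\end{equation}
We have $\theta_0(\xi_0)=1$ and $\df\theta_0=-2\,\Hopf^*(\tau\omega)$. By Lemma~\ref{lemma:form}, $\pi_0=\Hopf$ becomes a Killing submersion with bundle curvature $\tau$. Its total space $\s^3$ is simply-connected and its period group is $\Lambda_0=2T\Z$.

\section{Classification and Killing isometries}\label{sec:classification}

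\subsection{Proof of Theorem~\ref{thm:main}}
The models~\eqref{eqn:product} and~\eqref{eqn:hopf} prove existence, together with items (a) and (b). Uniqueness is Corollary~\ref{coro:unique}.

The discrete subgroups $\Lambda\subset\R$ containing $\Lambda_0$ are $\{0\}$ and all the $\ell\Z$ in case~(a), and the $\frac{2T}{n}\Z$ in case~(b). For each of them, $\Lambda/\Lambda_0$ acts freely and properly on $\E_0$ by vertical translations, with quotient $M\times(\R/\Lambda)$ or $L(n,1)$, respectively. Since $\pi_0$, $\xi_0$ and $\theta_0$ descend to the quotient, we obtain a Killing submersion $\E_0/\Lambda\to M$ with bundle curvature $\tau$ and period group $\Lambda$.

Conversely, let $\pi:\E\to M$ have bundle curvature $\tau$ and period group $\Lambda$. Theorem~\ref{thm:lift} gives $\Lambda_0\subset\Lambda$ and a surjective morphism $\E_0\to\E$. By~\eqref{eqn:levels}, it descends to an isometry $\E_0/\Lambda\to\E$ covering the identity of $M$.\qed

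\subsection{Proof of Theorem~\ref{thm:iso}}
Replace $\pi_1$ with $h\circ\pi_1$ and, in the orientation-reversing case, reverse the orientation of $\E_1$. This reduces the statement to the orientation-preserving case with $M_1=M_2=M$ and $h=\id$.

An isometry $f$ with $\pi_2\circ f=\pi_1$ satisfies $f^*\theta_2=\pm\theta_1$. As the volume forms are $\theta_i\wedge\pi_i^*\omega$, it preserves orientation exactly when it is a morphism. Such an $f$ is therefore unique by Lemma~\ref{lemma:rigid}, and its existence forces $\tau_1=\tau_2$ by~\eqref{eqn:dtheta}.

If $\tau_1=\tau_2$, let $\pi_0:\E_0\to M$ be the corresponding model and take $p_0\in\E_0$ over $\pi_1(p_1)$. Theorem~\ref{thm:lift} gives surjective morphisms $f_i:\E_0\to\E_i$ with $f_i(p_0)=p_i$. The period groups of $\pi_1$ and $\pi_2$ agree, so $f_1$ and $f_2$ have the same level sets by~\eqref{eqn:levels}. Hence $f\circ f_1=f_2$ defines a bijection $f:\E_1\to\E_2$ with $f(p_1)=p_2$. It is locally of the form $f_2\circ f_1^{-1}$, so it is a morphism, and thus the required isometry.\qed

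\subsection{Killing isometries}
An isometry $f$ of $\E$ is a \emph{Killing isometry} if $f_*\xi=\pm\xi$. It then permutes the fibers and preserves the horizontal distribution, so $\pi\circ f=h\circ\pi$ for a unique isometry $h$ of $M$. Theorem~\ref{thm:iso} with $\pi_1=\pi_2$ tells which $h$ occur and how they lift.

\begin{corollary}
Let $\pi:\E\to M$ be a Killing submersion with $M$ simply-connected. The map $f\mapsto h$ is a homomorphism from the group of Killing isometries onto the group of isometries of $M$ such that $\tau\circ h=\tau$ or $\tau\circ h=-\tau$. Its kernel consists of the vertical translations and, when $\tau\equiv0$, the reflections $(y,t)\mapsto(y,c-t)$ of the Riemannian product $\E=M\times(\R/\Lambda)$.
\end{corollary}

\begin{proof}
Only the kernel remains to be found. By Theorem~\ref{thm:iso}, an element of the kernel is determined by the image of one point and by its effect on orientation, and it can reverse orientation only if $\tau\equiv0$. In that case we may take $\beta=0$ in~\eqref{eqn:product}. The listed maps realize all these possibilities.
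\end{proof}

\section{Homogeneous Killing submersions}\label{sec:homogeneous}

We finish with the application of the classification given in~\cite[Theorem~5.2]{Man}. The argument below is the one of that paper, rephrased in terms of the eigenvalues of the Ricci tensor (see also~\cite{AR}) so that its mixed components need not be computed. Recall that $\E(\kappa,\tau)$ is simply-connected and has a Killing submersion with constant bundle curvature $\tau$ onto $\M^2(\kappa)$, the complete simply-connected surface of constant curvature $\kappa$.

\begin{theorem}
Let $\pi:\E\to M$ be a Killing submersion with $\E$ homogeneous. Then $\tau$ and the Gaussian curvature $K_M$ are constant. If $M$ is simply-connected, which is the case whenever $\E$ is, then $\E$ is an $\E(\kappa,\tau)$-space or its quotient by a vertical translation.
\end{theorem}

\begin{proof}
By~\eqref{eqn:tau}, the fibers are geodesics. For orthonormal horizontal vectors $X$ and $Y$, O'Neill's formulas~\cite{ON} then give the sectional curvatures
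\[K(X,Y)=K_M-3\langle\overline\nabla_X\xi,Y\rangle^2=K_M-3\tau^2,\qquad K(X,\xi)=\|\overline\nabla_X\xi\|^2=\tau^2.\]
Hence $\Ric(\xi,\xi)=2\tau^2$, and $\Ric(X,X)=K_M-2\tau^2$ for every horizontal unit vector $X$.

Let $r_1\leq r_2\leq r_3$ be the eigenvalues of $\Ric$. The horizontal plane meets the plane spanned by the first two eigenvectors, and also the one spanned by the last two. This gives $K_M-2\tau^2\leq r_2$ and $K_M-2\tau^2\geq r_2$. Since the trace of $\Ric$ is $2K_M-2\tau^2$, we obtain
\[K_M=r_1+r_3,\qquad 2\tau^2=r_1-r_2+r_3.\]
The $r_i$ are constant by homogeneity, and so are $K_M$ and $\tau$. Moreover, $\E$ is complete and its horizontal geodesics project onto the geodesics of $M$, so $M$ is complete. If it is simply-connected, then $M=\M^2(\kappa)$ and Theorem~\ref{thm:main} applies.

Lastly, if $\E$ is simply-connected, then $\pi$ lifts to the universal cover of $M$. The lift is constant on the fibers, which are connected, so it descends to a section of that cover. Hence $M$ is simply-connected.
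\end{proof}

\end{document}
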